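# A Deterministic $(11/5+\varepsilon)$-Approximation Algorithm for Demand Matching via Local Search with Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the demand matching problem, the edges of a multigraph carry demands and weights, and one seeks a heaviest set of edges whose demands respect a capacity at every vertex. Goemans and Pan recently improved Parekh's approximation ratio of $3$ to $3/2+\sqrt2+\varepsilon\approx2.914+\varepsilon$, and obtained $2+\varepsilon$ on bipartite graphs.

We give a deterministic $(11/5+\varepsilon)$-approximation algorithm for all multigraphs, running in polynomial time for each fixed $\varepsilon>0$. It does not round a relaxation. Instead, it runs a local search many times and adjusts vertex prices between runs, so that every vertex is less than half full on average. The main ingredient is an exchange theorem for two demand matchings. It bounds the weight of a local optimum from below by an affine function of the capacity left unused.

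## 1 Introduction

An instance of Demand Matching consists of a loopless multigraph $G=(V,E)$, capacities $b:V\to\mathbb N$, demands $d:E\to\mathbb N$ and weights $w:E\to\mathbb Z_+$. A set $M\subseteq E$ is a *demand matching* if
$$d(M\cap\delta(v))\le b(v)\qquad\forall v\in V.$$
We write $\mathsf{OPT}$ for the largest weight of a demand matching. We may assume that every edge fits at both of its ends and that no vertex is isolated.

Shepherd and Vetta [12] introduced this common generalization of knapsack and $b$-matching, and proved that it is MAXSNP-hard. They also showed that its natural LP relaxation has integrality gap at least $3$, and Parekh [11] proved the matching upper bound. Goemans and Pan [5] went below $3$ by rounding the stronger knapsack intersection LP of [7]. Their rounding sends proposals from sources to sinks. On a general graph these roles are assigned at random, and edges whose ends have the same role are lost.

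| Ratio on general multigraphs | Method | Reference |
|---|---|---|
| $3.264$ | natural LP | [12] |
| $3$ | natural LP, iterative packing | [11] |
| $3/2+\sqrt2+\varepsilon$ | knapsack intersection LP, contention resolution | [5] |
| $11/5+\varepsilon$ | local search with prices | Theorem 1.1 |

Better ratios are known when capacities may be violated [10]. See [4] for packing programs with more nonzeros per column. Our main result is the following.

**Theorem 1.1.** *For every fixed $\varepsilon>0$, Demand Matching on arbitrary multigraphs has a deterministic polynomial-time $(11/5+\varepsilon)$-approximation algorithm.*

This removes more than three quarters of the difference between the general and bipartite ratios of [5]. It falls short of the natural target $2+\varepsilon$. Unlike in [5], the guarantee is relative to the integral optimum, and the exponent of the running time depends on $\varepsilon$.

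### 1.1 Overview of the Algorithm

Local search by itself performs badly here. Many small edges may each be blocked at both ends by large edges, so that no change at a few vertices helps. We therefore prove a guarantee that improves with the room a solution leaves, and we use prices to create that room.

**Random clusters.** Let $M$ be the current solution and $O$ an optimal one. Let $\rho_v$ be the fraction of $b(v)$ that $M$ leaves unused. Each vertex $v$ chooses at most one incident edge. It chooses $e\in M$ with probability about $d(e)/b(v)$, and $e\in O$ with probability about $\rho_vd(e)/b(v)$. The chosen edges form a pseudoforest, which we cut into clusters of constant size. Each cluster defines a move that replaces $M$ by part of $O$ at its vertices.

An edge of $M$ inside a cluster is removed by one move rather than two. An edge of $O$ inside a cluster is inserted even if both of its ends are blocked. These two gains pay for most of the loss caused by indivisible demands.

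**Prices.** The resulting inequality credits each edge $uv\in O$ with a $5/11$ fraction of its weight, provided that $u$ and $v$ are at most $5/11$ full. The inequality is affine, so this is needed only on average over many solutions. We generate such solutions by raising the price of a vertex when it is fuller than $5/11$, and lowering it otherwise. The prices then also collect a $5/11$ fraction of what they deduct from $O$.

**Capacity scales.** Clusters have bounded size only when capacities are comparable. We group the vertices by capacity and process the groups in decreasing order.

Several of our tools are standard. The grouping is the shifting technique [2, 6], the search is non-oblivious in the sense of [3, 8], and the price update is online gradient descent [13]. Keeping a convex combination of solutions with small average load is the idea behind iterative packing [11]. Pseudoforests already play a role in [12], and our treatment of parallel edges in Appendix B follows the bundling idea of [5].

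### 1.2 Organization of This Paper

Section 2 separates the capacity scales. Section 3 describes the local search and proves the exchange theorem. Section 4 introduces the prices and proves Theorem 1.1. Section 5 lists open questions. Two technical lemmas are proved in the appendices.

## 2 Separating Capacity Scales

Let $m:=|E|$, and scale the weights so that the largest is $1$. Then $\mathsf{OPT}\ge1$. Fix an integer $k\ge22$ and set
$$\alpha:=5/11,\qquad\gamma:=1/k,\qquad\tau:=\gamma/m,\qquad K:=k^k.$$
"Polynomial" always means polynomial for fixed $k$. We write $t_+:=\max\{t,0\}$, and $F_{uv}$ for the set of edges joining $u$ and $v$. We also write
$$d_v(e):=\frac{d(e)}{b(v)},\qquad\rho_v(M):=1-\frac{d(M\cap\delta(v))}{b(v)}.$$

A *layout* consists of a set $E'\subseteq E$, a partition of $V$ into *bands*, and a partition of each band into *blocks*. Each band and each block consists of all vertices whose capacities lie in some interval. We require:

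- **(L1)** Capacities differ by a factor of at most $K$ within a block, and at most $(mk)^k$ within a band. Each band has at most $\log_k(mk)+2$ blocks.
- **(L2)** Let $uv\in E'$ with $b(u)<b(v)$. If $u,v$ lie in different blocks, then $b(v)>kb(u)$. If they lie in different bands, then $b(v)>mk\,b(u)$.

**Lemma 2.1.** *One can compute $k^2$ layouts in polynomial time such that, in one of them, $E'$ contains a demand matching of weight at least $(1-2\gamma)\mathsf{OPT}$.*

*Proof.* For each $\Lambda\in\{k,mk\}$ choose $\sigma_\Lambda\in\{0,\dots,k-1\}$. Define the $\Lambda$-class of $v$ to be $\lfloor(\log_\Lambda b(v)+\sigma_\Lambda)/k\rfloor$. The bands are the $mk$-classes, and the blocks are their nonempty intersections with the $k$-classes. This gives (L1).

Delete an edge if, for some $\Lambda$, its ends have different $\Lambda$-classes and capacities within a factor $\Lambda$. This gives (L2). Two such ends are separated by at most one value of $\sigma_\Lambda$. Hence uniformly random shifts delete each edge with probability at most $2\gamma$. ∎

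Fix a layout. For a block $B$, let $E_B$ be the set of edges of $E'$ whose end of smaller capacity lies in $B$. Such an edge is *inner* if both ends lie in $B$, and *outer* otherwise. If $e=uv$ is outer and $v\notin B$, then $d_v(e)<\gamma$ by (L2).

## 3 Local Search on a Block

In this section we are given a block $B$, weights $z\in[0,1]^{E_B}$, and a demand matching with no edge meeting $B$. We extend it by edges of $E_B$.

### 3.1 The Algorithm and Its Guarantee

For $e=uv\in E_B$, define
$$R_e:=\begin{cases}\max\{1,\,2-d_u(e)-d_v(e)\}&\text{if $e$ is inner},\\1&\text{if $e$ is outer},\end{cases}\qquad\pi_e:=\left\lfloor\frac{z_e}{\tau R_e}\right\rfloor.$$
We call $\pi_e$ the *profit* of $e$, and let $E_B^+$ be the set of edges of positive profit. The profit of a demand matching $M$ is $\pi(M\cap E_B)$.

Put $Q:=2(2kK)^k$, and let $C\subseteq B$ with $|C|\le Q$. A demand matching $M'$ is a *$C$-exchange* of $M$ if $M\triangle M'$ consists of edges of $E_B^+$ meeting $C$, and
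$$\sum_{u\in C}\bigl(d(M'\cap F_{uv})-d(M\cap F_{uv})\bigr)_+\le(\rho_v(M)-\gamma)_+\,b(v)\qquad\forall v\notin C.\tag{1}$$
An exchange may involve many edges. Appendix B shows that we can nevertheless search over all exchanges.

**Lemma 3.1.** *In polynomial time, one can either find a demand matching $M''$ of larger profit than $M$ with $M\triangle M''\subseteq E_B^+$, or conclude that no exchange of $M$ has larger profit.*

> **Algorithm 1** (local search on $B$). Repeat the following until neither step changes $M$.
> 1. If some edge of $E_B^+\setminus M$ can be added to $M$ feasibly, add it.
> 2. If Lemma 3.1 finds a demand matching of larger profit, replace $M$ by it.

The profit is an integer at most $m/\tau$, so Algorithm 1 runs in polynomial time.

Its guarantee depends on a numerical fact, proved in Appendix A. For $x,y\in(0,1]$, $r\in[0,x]$ and $r'\in[0,1]$, let
$$\varphi_{x,y}(r,r'):=(r'-y)_+(1-xr)+xr+yr'-xy\,(r+r'-1)_+.$$

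**Lemma 3.2.** *Let $x,y\in(0,1]$ and $R:=\max\{1,2-x-y\}$. There is $c\in(0,1]$ such that $\ell(s):=\alpha R+c\,(s-12/11)$ has the following properties.*

*(a) Both $\varphi_{x,y}(r,r')$ and $\varphi_{y,x}(r,r')$ are at least $\ell(r+r')$ on their domains.*

*(b) $\ell(s)\le R$ for all $s\le2-x-y$.*

For an inner edge $e=uv$, let $c_e$ be this constant for $x=d_u(e)$ and $y=d_v(e)$. Define
$$g_e(M):=\begin{cases}\alpha+\dfrac{c_e}{R_e}\Bigl(\rho_u(M)+\rho_v(M)-\dfrac{12}{11}\Bigr)&\text{if $e=uv$ is inner},\\[2mm]\rho_v(M)&\text{if $e=uv$ is outer and }v\notin B.\end{cases}$$

**Theorem 3.3 (Exchange theorem).** *Let $M$ be the output of Algorithm 1, and let $O$ be any demand matching. Then*
$$(1+2\gamma)\,z(M\cap E_B)\ge\sum_{e\in O\cap E_B}\bigl(z_e\,(g_e(M)-3\gamma)-4\tau\bigr).$$

### 3.2 Random Clusters

Fix $M$ and $O$ as in the theorem. Write $\rho_v:=\rho_v(M)$, and put
$$A:=(M\setminus O)\cap E_B^+,\qquad P:=(O\setminus M)\cap E_B^+.$$
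Note that every edge of $M$ meeting $B$ belongs to $E_B^+$.

**Lemma 3.4.** *There is a random family of exchanges of $M$, each removing only edges of $A$ and adding only edges of $P$, such that:*

*(a) each $e\in A$ is removed by at most $R_e+2\gamma$ exchanges in expectation;*

*(b) each $e\in P$ is added by some exchange with probability at least $R_eg_e(M)-3\gamma$.*

*Proof.* We construct the family in four steps.

**Windows.** For each $v\in V$, represent the edges $e\in P\cap\delta(v)$ by disjoint arcs of lengths $d_v(e)$ on a circle of length $1$. This is possible because $O$ is feasible. Choose a uniform point $\theta_v$ on the circle, independently for each $v$.

We say that $v$ *hits* $e$ if the arc of $e$ contains $\theta_v$. We say that $v$ *accepts* $e$ if the arc lies in the window of length $(\rho_v-\gamma)_+$ starting at $\theta_v$. These two events are disjoint up to a null set, and
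$$\Pr[v\text{ hits }e]=d_v(e),\qquad\Pr[v\text{ accepts }e]=(\rho_v-\gamma-d_v(e))_+.$$
The edges accepted by $v$ have total demand at most $(\rho_v-\gamma)_+b(v)$.

**Links.** Condition on the points $\theta_v$. For an inner edge $e\in A\cup P$ and an end $v$ of $e$, put
$$h_v(e):=\begin{cases}d_v(e)&\text{if }e\in A,\\\rho_v\cdot\mathbf 1[v\text{ hits }e]&\text{if }e\in P.\end{cases}$$
Then $\sum_eh_v(e)\le(1-\rho_v)+\rho_v=1$ for each $v$. Hence the numbers
$$\frac{h_v(e)}{\max\{1,\,h_u(e)+h_v(e)\}}\qquad(e=uv)$$
form a fractional matching in the bipartite incidence graph between vertices and edges.

Since the bipartite matching polytope is integral [9], there is a random matching with these marginals. Call $e$ a *link* if it is matched. Then
$$\Pr[e=uv\text{ is a link}\mid\theta]=\min\{1,\,h_u(e)+h_v(e)\}.\tag{2}$$
Distinct links are matched to distinct ends, so each component of the link graph has at most one cycle.

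**Clusters.** Discard every link $e=uv$ with $\max\{d_u(e),d_v(e)\}<\gamma$. By (L1), each remaining link uses at least a $\gamma/K$ fraction of the capacity at both ends. Since $M$ and $O$ are feasible, the remaining links have maximum degree at most $2kK$.

Take a breadth-first tree in each component, and choose $\sigma\in\{0,\dots,k-1\}$ uniformly. Discard all links between layers $i$ and $i+1$ with $i\equiv\sigma\pmod k$. The components that remain, including single vertices, partition $B$ into *clusters*. Each cluster is covered by at most two subtrees of depth less than $k$, so it has at most $Q$ vertices.

Every inner edge $e=uv\in A\cup P$ satisfies
$$\Pr[e\text{ is a link and }u,v\text{ lie in different clusters}]\le2\gamma.\tag{3}$$
Indeed, if $d_u(e),d_v(e)<\gamma$, then $e$ is a link with probability less than $2\gamma$ by (2). Otherwise, at most one value of $\sigma$ discards it.

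**Exchanges.** For each cluster $C$, obtain $M^C$ from $M$ as follows. Remove all edges of $A$ meeting $C$. Add every edge of $P$ that has both ends in $C$, or has exactly one end in $C$ and is accepted by its other end.

At a vertex of $C$, only edges of $O$ remain. A vertex $v\notin C$ gains only edges that it accepts. Thus $M^C$ is feasible and satisfies (1), so it is a $C$-exchange.

**Proof of (a).** An outer edge of $A$ is removed exactly once. An inner edge $e=uv\in A$ is removed once if its ends share a cluster, and twice otherwise. By (2) and (3), the expected number of removals is at most
$$2-\min\{1,d_u(e)+d_v(e)\}+2\gamma=R_e+2\gamma.$$

**Proof of (b).** An outer edge $e=uv\in P$ with $v\notin B$ is added whenever $v$ accepts it. Since $d_v(e)<\gamma$, this has probability at least $\rho_v-2\gamma$.

Now let $e=uv\in P$ be inner, and put $x:=d_u(e)$ and $y:=d_v(e)$. Step 1 of Algorithm 1 cannot add $e$, so we may assume that $\rho_u<x$. Let $a:=(\rho_v-\gamma-y)_+$ be the probability that $v$ accepts $e$.

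We compute the probability that $e$ is a link and $v$ does not accept it. Splitting according to whether only $u$, only $v$, or both hit $e$, equation (2) gives
$$x(1-y-a)\rho_u+(1-x)y\rho_v+xy\min\{1,\rho_u+\rho_v\}.$$
This equals $x\rho_u(1-a)+y\rho_v-xy(\rho_u+\rho_v-1)_+$.

The edge $e$ is added if $v$ accepts it or if its ends share a cluster. By (3), it is added with probability at least
$$a(1-x\rho_u)+x\rho_u+y\rho_v-xy(\rho_u+\rho_v-1)_+-2\gamma.$$
Since $a\ge(\rho_v-y)_+-\gamma$, this is at least $\varphi_{x,y}(\rho_u,\rho_v)-3\gamma$. Lemma 3.2(a) bounds it from below by $R_eg_e(M)-3\gamma$. ∎

*Proof of Theorem 3.3.* No exchange increases the profit of $M$. Summing over the family of Lemma 3.4 and taking expectations gives
$$\sum_{e\in P}\pi_e(R_eg_e(M)-3\gamma)\le\sum_{e\in A}\pi_e(R_e+2\gamma).$$
Put $\hat z_e:=\tau R_e\pi_e$. Since $R_e\ge1$,
$$\sum_{e\in P}\hat z_e(g_e(M)-3\gamma)\le(1+2\gamma)\hat z(A).$$

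Every $e\in M\cap O\cap E_B$ has $g_e(M)\le1$. This is clear for outer edges. For an inner edge $e=uv$, it follows from Lemma 3.2(b), because $\rho_u+\rho_v\le2-d_u(e)-d_v(e)$. Also, $\hat z$ vanishes outside $E_B^+$. Therefore
$$\sum_{e\in O\cap E_B}\hat z_e(g_e(M)-3\gamma)\le(1+2\gamma)\hat z(M\cap E_B).$$
The theorem follows from $0\le z_e-\hat z_e\le2\tau$ and $|g_e(M)-3\gamma|\le2$. ∎

## 4 Controlling the Loads by Prices

We process the bands in decreasing order of capacity. For a band $U$, let $E_U$ be the union of the sets $E_B$ over its blocks. We maintain a distribution $\mathcal D$ on at most $|V|+1$ demand matchings, which use only edges of the sets $E_U$ processed so far. The invariant is
$$\mathbb E_{M\sim\mathcal D}\bigl[d(M\cap E_U\cap\delta(v))\bigr]\le(\alpha+\gamma)b(v)\quad\text{for every processed band $U$ and }v\in U.\tag{4}$$
Initially $\mathcal D$ is concentrated on the empty set. It is stored explicitly, so the algorithm uses no randomness.

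### 4.1 Processing a Band

Let $U$ be the next band. Scale all capacities and demands by a common factor so that $\max_{v\in U}b(v)=1$. Set
$$H:=mk^2,\qquad\Gamma:=3m(mk)^k+1,\qquad\eta:=\frac{\tau}{4H},\qquad N:=\left\lceil\frac{4H\Gamma}{\eta\tau}\right\rceil.$$
Number the blocks of $U$ as $B_0,B_1,\dots$ in decreasing order of capacity. Give each $v\in B_j$ the step size $\eta_v:=\eta\gamma^j$. By (L1), $\eta/H\le\eta_v\le\eta$.

> **Algorithm 2** (processing $U$). Set $q_v^1:=0$ for all $v$. Vertices outside $U$ keep price $0$ throughout. For $t=1,\dots,N$:
> 1. Set $z_e^t:=\bigl(w(e)-d(e)(q_u^t+q_v^t)\bigr)_+$ for each $e=uv\in E_U$.
> 2. Extend each matching in the support of $\mathcal D$ by running Algorithm 1 on $B_0,B_1,\dots$ with weights $z^t$. Let $\mathcal D^t$ be the resulting distribution.
> 3. For each $v\in U$, set $\lambda_v^t:=\mathbb E_{M\sim\mathcal D^t}[1-\rho_v(M)]$ and $q_v^{t+1}:=\bigl(q_v^t+\eta_v(\lambda_v^t-\alpha)\bigr)_+$.
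>
> Return the uniform mixture $\mathcal D'$ of $\mathcal D^1,\dots,\mathcal D^N$.

Every iteration starts again from $\mathcal D$. When Algorithm 1 is called on a block, no selected edge meets that block, as Section 3 requires.

Write $\langle f\rangle:=\frac1N\sum_{t=1}^Nf^t$ for an average over the iterations.

**Lemma 4.1.** *The following hold.*

*(a) $\langle\lambda_v\rangle\le\alpha+\gamma$ for every $v\in U$.*

*(b) $\langle q_v(\lambda_v-\alpha)\rangle\ge-\tau$ for every $v\in U$.*

*(c) Let $e=uv\in E_U$ with $u,v\in U$ and $b(u)\le b(v)$. Put*
$$X_e^t:=(\lambda_v^t-\alpha)+\frac{\eta_u}{\eta_v}(\lambda_u^t-\alpha).$$
*Then $\langle z_eX_e\rangle\le\tau$.*

*Proof.* We first bound the prices. Suppose $q_v^t\ge3m/b(v)$. Every selected edge $e$ at $v$ has $z_e^t>0$, and hence $d(e)<b(v)/(3m)$. Then $\lambda_v^t\le1/3<\alpha$, and the price decreases. By (L1), it follows that $q_v^t\le\Gamma$ for all $t$.

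(a) Summing $\eta_v(\lambda_v^t-\alpha)\le q_v^{t+1}-q_v^t$ gives $\langle\lambda_v-\alpha\rangle\le H\Gamma/(N\eta)\le\gamma$.

(b) We have $(q_v^{t+1})^2\le(q_v^t)^2+2\eta_vq_v^t(\lambda_v^t-\alpha)+\eta_v^2$. Summing over $t$ gives $\langle q_v(\lambda_v-\alpha)\rangle\ge-\eta_v/2\ge-\tau$.

(c) Put $p^t:=q_u^t+q_v^t$. Then
$$\eta_vX_e^t\le p^{t+1}-p^t,\qquad|p^{t+1}-p^t|\le2\eta.$$
Let $Z(p):=\int_0^p(w(e)-d(e)s)_+\,ds$. Its derivative is $1$-Lipschitz, takes values in $[0,1]$, and equals $z_e^t$ at $p^t$. Hence
$$\eta_vz_e^tX_e^t\le z_e^t(p^{t+1}-p^t)\le Z(p^{t+1})-Z(p^t)+2\eta^2.$$
Summing over $t$ and using $Z(p^{N+1})\le2\Gamma$, we obtain
$$\langle z_eX_e\rangle\le\frac{2H\Gamma}{N\eta}+2H\eta\le\tau.\qquad∎$$

Part (c) rules out the possibility that the ends of an edge have room only when its reduced weight $z_e^t$ is small.

**Lemma 4.2.** *If $\mathcal D$ satisfies (4), then every demand matching $O$ satisfies*
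$$(1+2\gamma)\,\mathbb E_{M\sim\mathcal D'}[w(M\cap E_U)]\ge(\alpha-3\gamma)\,w(O\cap E_U)-5\tau|E_U|-\tau|U|.$$

*Proof.* Put $g_e^t:=\mathbb E_{M\sim\mathcal D^t}[g_e(M)]$. We claim that
$$\langle z_eg_e\rangle\ge\alpha\langle z_e\rangle-\tau\qquad\forall e\in E_U.\tag{5}$$
Let $e=uv$ with $b(u)\le b(v)$. There are three cases.

- *The edge is inner.* Then $\eta_u=\eta_v$ and $g_e^t=\alpha-(c_e/R_e)X_e^t$. Since $0<c_e/R_e\le1$, Lemma 4.1(c) gives (5).
- *The edge is outer and $v\in U$.* Then $\eta_u/\eta_v\le\gamma\le1-2\alpha$, so $g_e^t=1-\lambda_v^t\ge\alpha-X_e^t$. Again Lemma 4.1(c) gives (5).
- *The vertex $v$ lies in an earlier band.* By (L2), all edges from later bands to $v$ together have demand at most $\gamma b(v)$. By (4), $g_e^t\ge1-\alpha-2\gamma\ge\alpha$ for every $t$, which gives (5).

Apply Theorem 3.3 to each call of Algorithm 1. Later blocks only add edges, and this can only decrease $g_e(M)$. The inequality therefore remains valid for the matching at the end of the iteration. Summing over blocks, averaging, and using (5) yields
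$$(1+2\gamma)\bigl\langle\mathbb E\,z(M\cap E_U)\bigr\rangle\ge(\alpha-3\gamma)\bigl\langle z(O\cap E_U)\bigr\rangle-5\tau|E_U|.\tag{6}$$
Lemma 4.1(b) and $b(v)\le1$ give
$$\sum_{v\in U}b(v)\langle q_v\lambda_v\rangle\ge\alpha\sum_{v\in U}b(v)\langle q_v\rangle-\tau|U|.\tag{7}$$
Selected edges have $z_e^t>0$, and $O$ is feasible. Hence, for every $t$,
$$\mathbb E_{\mathcal D^t}\,w(M\cap E_U)=\mathbb E_{\mathcal D^t}\,z^t(M\cap E_U)+\sum_{v\in U}b(v)q_v^t\lambda_v^t,$$
$$w(O\cap E_U)\le z^t(O\cap E_U)+\sum_{v\in U}b(v)q_v^t.$$
Adding (6) and (7) now proves the lemma. ∎

### 4.2 Putting Everything Together

*Proof of Theorem 1.1.* By Lemma 4.1(a), $\mathcal D'$ satisfies (4) for $U$. It also satisfies (4) for the earlier bands, whose edges are unchanged.

To reduce its support, maximize the expected weight over all distributions that are supported on the same matchings and satisfy (4). This is an explicit LP with at most $|V|+1$ constraints besides nonnegativity. A basic optimal solution has support at most $|V|+1$, and its encoding length is polynomial in that of the instance. We take it as the new $\mathcal D$.

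After the last band, return the heaviest matching in the support. Do this for every layout of Lemma 2.1 and keep the best result. Since $N$ is polynomial, so is the running time.

Take the layout and the demand matching $O\subseteq E'$ given by Lemma 2.1, and sum Lemma 4.2 over the bands. We have $|V|\le2m$ and $\tau m=\gamma\le\gamma\,\mathsf{OPT}$. Thus the output $M$ satisfies
$$(1+2\gamma)\,w(M)\ge\bigl((\alpha-3\gamma)(1-2\gamma)-7\gamma\bigr)\mathsf{OPT}.$$
For sufficiently large $k=O(1/\varepsilon)$, this gives $w(M)\ge\mathsf{OPT}/(11/5+\varepsilon)$. ∎

## 5 Concluding Remarks

We have shown that local search, with prices that keep vertices partly empty, approximates Demand Matching within $11/5+\varepsilon$. Whether $2+\varepsilon$ is achievable on general graphs remains open. Outer edges would allow any load target $\alpha<1/2$, so the remaining loss comes from Lemma 3.2. It is also open whether our ratio can be achieved in time polynomial in $1/\varepsilon$.

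Our proof does not bound the integrality gap of the knapsack intersection LP, which Goemans and Pan [5] ask to determine. That gap is at least $2$ on bipartite multigraphs. Let $b(u)=1$ and $b(v)=b(v')=n$. Take $n$ parallel edges $uv$ of demand $1$ and one edge $vv'$ of demand $n$, all of weight $1$. Then $\mathsf{OPT}=1$. Assigning $1/n$ to each parallel edge and $1-1/n$ to $vv'$ gives a point in all three integral knapsack polytopes, of value $2-1/n$. Is the gap exactly $2$?

## Appendix A: An Affine Lower Bound on the Insertion Probability

We prove Lemma 3.2. Part (b) holds for every $c\in(0,1]$. Indeed, $s\le R\le2$ gives $c(s-12/11)\le(R-12/11)_+\le6R/11$.

For (a), split the domain of $\varphi_{x,y}$ at $r'=y$. On each of the two rectangles, $\varphi_{x,y}$ is concave in each variable separately. It therefore suffices to compare it with $\ell(r+r')$ at the corners. With $T:=x+y$, the corner values are:

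| | $r'=0$ | $r'=y$ | $r'=1$ |
|---|---|---|---|
| $r=0$ | $0$ | $y^2$ | $1$ |
| $r=x$ | $x^2$ | $x^2+y^2-xy(T-1)_+$ | $1$ |

By symmetry, assume $x\ge y$. Since $\ell$ is increasing, both inequalities in (a) follow from
$$\ell(0)\le0,\quad\ell(y)\le y^2,\quad\ell(x)\le x^2,\quad\ell(T)\le x^2+y^2-xy(T-1)_+,\quad\ell(1+x)\le1.\tag{8}$$

**Case 1: $T\ge1$.** Take $c=1/2$, so that $\ell(s)=s/2-1/11$. Then $\ell(s)\le s^2$ for all $s$, and $\ell(2)<1$. For the fourth inequality, $xy\le T^2/4$ and $T\in[1,2]$ give
$$x^2+y^2-xy(T-1)=T^2-xy(T+1)\ge\frac{T^2(3-T)}4\ge\frac T2.$$

**Case 2: $T<1$ and $6x\le2+5y$.** Take $c=1$, so that $\ell(s)=s-(2+5T)/11$. The hypothesis says that $\ell(x)\le0$, which gives all but the fourth inequality. That one follows from $11T^2-12T+4>0$:
$$\ell(T)=\frac{6T-2}{11}\le\frac{T^2}2\le x^2+y^2.$$

**Case 3: $T<1$ and $6x>2+5y$.** Here $x>1/3$ and $y<1/2$. Take $c=(1+5T)/(11x-1)\in(0,1)$. Then $\ell(s)=1-c(1+x-s)$, so $\ell(1+x)=1$. Next,
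$$-(11x-1)\,\ell(y)=(5x^2-5x+2)+y(4-5y)>0,$$
which gives the first two inequalities. Put
$$f(x):=11x^3-x^2-6x+2=11x\left(x-\tfrac12\right)^2+\left(10x^2-\tfrac{35}4x+2\right).$$
The last quadratic has negative discriminant, so $f(x)>0$. For $x\ge4/5$ it is at least $7/5$, so $f(x)\ge7/5$ there. Expanding gives
$$(11x-1)\bigl(x^2-\ell(x)\bigr)=f(x)+5y,$$
$$(11x-1)\bigl(x^2+y^2-\ell(T)\bigr)=f(x)+y\,\bigl[4-5x+y(11x-6)\bigr].$$
The first expression is positive. If $x\le4/5$, the bracket in the second is nonnegative at $y=0$ and at $y=1/2$, and hence in between. If $x>4/5$, the bracket is at least $-1$, and $f(x)>y$. This proves (8). ∎

## Appendix B: Searching Over Exchanges in Polynomial Time

We prove Lemma 3.1. Enumerate all $C\subseteq B$ with $|C|\le Q$. A *pair* is a pair of vertices that meets $C$ and is joined by an edge of $E_B^+$.

For each pair and each attainable total profit, compute a subset of its edges in $E_B^+$ with that profit and minimum demand. Call these subsets *bundles*. Profits are polynomially bounded integers, so the knapsack dynamic program [1] finds all bundles in polynomial time.

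Let $M'$ be a $C$-exchange. Replacing its edges on each pair by the bundle of equal profit preserves feasibility and (1). We may thus assume that $M'$ uses one bundle on each pair.

Call a pair *major* in either of two cases:

- both of its vertices lie in $C$;
- it is $uv$ with $u\in C$ and $v\notin C$, and its demand in $M'$ exceeds its demand in $M$ by more than $\gamma b(v)/Q$.

Every pair $uv$ with $u\in C$ has $b(v)\ge b(u)/K$. Feasibility at $u$ therefore allows at most $kKQ$ major pairs of the second kind at $u$. There are at most $Q^2(1+kK)$ major pairs in all, so we can enumerate them together with their bundles.

Fix such a guess. For $v\notin C$, let $s_v$ be $\rho_v(M)b(v)$ minus the sum of the positive demand increases on the guessed pairs at $v$. Reject the guess if some $s_v$ is negative, or if the guessed bundles overload a vertex of $C$. On every other pair $uv$, with $u\in C$ and $v\notin C$, allow only the bundles of demand at most
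$$d(M\cap F_{uv})+\frac{\gamma b(v)}Q\cdot\mathbf 1[s_v\ge\gamma b(v)].$$

Any choice of allowed bundles is feasible outside $C$, because each $v\notin C$ belongs to at most $Q$ pairs. The choices at different vertices of $C$ therefore do not interact. At each $u\in C$, we choose one allowed bundle per remaining pair, maximizing profit within the remaining capacity. This is a multiple-choice knapsack problem with polynomially bounded profits, which dynamic programming solves exactly.

It remains to check that the bundles of $M'$ are allowed under the correct guess. Suppose that $M'$ increases the demand on some pair at $v\notin C$. Then (1) gives $\rho_v(M)>\gamma$, and hence also $s_v\ge\gamma b(v)$. So the bundle of $M'$ on every non-major pair at $v$ is allowed.

The best demand matching found thus has profit at least that of every exchange. We return it if it improves on $M$. ∎
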